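\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\calJ}{\mathcal{J}}

\title{Punctual Rankings:\\ Committee Monotonicity Meets\\ Asymptotically Optimal Proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How proportional can a ranking be if nobody knows how much of it will be used? A cohesive group that deserves $\ell$ of the first $k$ positions can be given $\ell-1$ of them on average when $k$ is known. For a single ranking that must serve every $k$, the best guarantee known to us is $(\ell-1)/2$. We show that this gap vanishes asymptotically. We obtain a simple polynomial-time rule that guarantees $\ell-3\sqrt{\ell}$, and a refined one that guarantees $\ell-O(\ell^{1/3})$. Hence committee monotonicity is compatible with an asymptotically optimal proportionality degree. The results extend to jobs of different lengths and to additive utilities.
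\end{abstract}

\section{Introduction}

A city asks its residents which repairs they support, and then carries out the repairs one at a time. The programme may be stopped in any year, so the work done by each date should reflect the population fairly. A discussion platform faces the same task when it orders comments: one reader stops after twenty of them, another after two thousand. In both cases a single order must be fixed, and all its initial segments will be judged. Does this make the outcome less proportional than it could be with a known stopping point?

Suppose that a tenth of the voters agree on a long list of items. Among the first $1000$ positions they deserve $100$. If the number $1000$ is announced beforehand, Proportional Approval Voting (PAV) finds a set in which these voters approve at least $99$ items on average. However, the sets that PAV selects for different sizes need not be nested. Phragm\'en's sequential rule does produce nested sets, but it promises the same group only $49.5$ items. It has been unclear whether losing a constant fraction is the price of nestedness, which in voting theory is called \emph{committee monotonicity}.

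\subsection{Overview of the Contributions}

We show that no constant fraction has to be lost.

We state our results in the language of \emph{collective schedules}, due to Pascual, Rzadca and Skowron~\cite{PRS18}. They read a collective ranking as a schedule on one machine, turn the wishes of the agents into due dates, and evaluate the schedule by its delays. Their version of the Condorcet principle compares two jobs by support per unit of length. We use this language for proportional rankings, a problem that they do not study. The requirements for all prefixes become due dates of groups. Our rules resemble that comparison of jobs in that they repeatedly select the job with the largest weighted support per unit of length.

It remains to choose the weights. We call them \emph{offers}, because an agent pays her weight when she is served. The main observation is that a job which is still waiting at time $t$ has had low support at \emph{every} earlier moment. It therefore suffices that the offer of a poorly served agent is high \emph{on average over time}. This is a task for one agent alone, and she can accomplish it by offering only a small part of her savings. We obtain two committee monotone rules, both deterministic and polynomial-time:
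\begin{enumerate}
\item a simple rule with proportionality degree at least $\ell-3\sqrt\ell$ (Theorem~\ref{thm:sqrt});
\item a refined rule with proportionality degree at least $\ell-O(\ell^{1/3})$ (Theorem~\ref{thm:cube}).
\end{enumerate}
The bounds do not depend on the number of agents, the number of candidates, or the length of the prefix. No rule has degree above $\ell$, so the best degree of a committee monotone rule is $(1-o(1))\ell$. The first rule also satisfies justified representation and works online. We do not determine the exact lower-order term, and we do not decide whether committee monotonicity is compatible with exact extended justified representation (EJR).

\subsection{Related Work}

\textbf{Proportional rankings:} Skowron, Lackner, Brill, Peters and Elkind~\cite{SLBPE17} asked how far down a ranking one must go until a cohesive group forming a fraction $\alpha$ of the voters approves $\lambda$ items on average. For Phragm\'en's rule they proved a bound of order $\lambda/\alpha^2$. Skowron~\cite{Sko21} showed that this rule has proportionality degree at least $(\ell-1)/2$, and that the factor $1/2$ is tight for it. This gives a position of about $2\lambda/\alpha$, and it is the strongest guarantee we know of that holds for all committee sizes. For sequential PAV, his linear programs give a degree of roughly $0.7\ell$ for sizes up to $200$. We obtain position $(1+o(1))\lambda/\alpha$.

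Without monotonicity, PAV has degree $\ell-1$, which is optimal~\cite{AEH18}. The compatibility of committee monotonicity with EJR~\cite{ABC17} is listed as an open problem by Lackner and Skowron~\cite{LS23}. The two are compatible when each candidate has unlimited copies~\cite{BGP24}. EJR itself only implies a degree of $(\ell-1)/2$~\cite{LS23}.

\medskip\noindent
\textbf{Scheduling and sequential decisions:} The collective scheduling model is from~\cite{PRS18}; see Durand~\cite{Dur26} for recent hardness results. That line of work aggregates preferred orders by minimizing a total cost, whereas we bound the delay of every cohesive group. Proportionality for decisions made round by round is studied by Lackner~\cite{Lac20} and by Chandak, Goel and Peters~\cite{CGP24}.

\medskip\noindent
\textbf{Techniques:} Voters who earn money at a constant rate and jointly buy candidates come from Phragm\'en's rule~\cite{Jan16,BFJL24}. There are variants with costs~\cite{LCG22} and with varying earning speeds~\cite{JS22}. Skowron's analysis~\cite{Sko21} also uses a quadratic potential. Inequality~\eqref{eq:punctual} below is modelled on the marginal-gain inequality for PAV~\cite{ABC17,AEH18}. Spreading a budget over time is known as pacing in the literature on auctions and online markets~\cite{BG19,GPK21}. What we add is the reduction to time-averaged offers, and the two strategies that exploit it.

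\section{The Model}

Let $N$ be a set of $n$ agents and $\calJ$ a set of $m$ jobs. Job $J$ has an integer length $p_J\ge1$, and $P$ is the sum of all lengths. Agent $a$ has a rational value $v_a(J)\in[0,1]$ for job $J$, and values add up over sets of jobs. If $v_a(J)=1$, we say that $a$ \emph{approves} $J$. A \emph{schedule} runs the jobs one after another, starting at time $0$, without idle time. We write $u_a(t)$ for the value to $a$ of the jobs completed by time $t$. For a nonempty group $S\subseteq N$ let $u_S(t)=\frac1{|S|}\sum_{a\in S}u_a(t)$.

An \emph{approval election} is an instance with unit lengths and values in $\{0,1\}$. A schedule is then a ranking, and the jobs completed by time $k$ form a committee of size $k$. These committees are nested, so every scheduling rule defines a committee monotone voting rule.

\begin{definition}[Proportionality degree~\cite{Sko21}]
In an approval election, a group $S$ is $\ell$-cohesive for size $k$ if $|S|\ge \ell n/k$ and at least $\ell$ jobs are approved by all its members. A scheduling rule has proportionality degree $g$ if $u_S(k)\ge g(\ell)$ in every approval election, for all $k\le m$, all $\ell\ge1$, and all groups $S$ that are $\ell$-cohesive for size $k$.
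\end{definition}

The members of such a group may approve only $\ell$ jobs in total, so always $g(\ell)\le\ell$.

\subsection{Due Dates of Groups}

Suppose that all members of $S$ approve $\lambda$ common jobs, each of length at most $p$. With its share $|S|/n$ of the machine, the group could finish them by time $\lambda np/|S|$. We regard this as the due date by which $u_S$ should reach $\lambda$. One condition controls the delays for all these due dates. Throughout, $\varphi\colon[0,\infty)\to(0,\infty)$ is strictly increasing and concave.

\begin{definition}[Punctuality]
A schedule is $\varphi$-punctual if for every $t>0$ and every job $J$ that is not completed by time $t$,
\begin{equation}\label{eq:punctual}
\sum_{a\in N}\frac{v_a(J)}{\varphi(u_a(t))}\le\frac{n\,p_J}{t}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:consequences}
Every $\varphi$-punctual schedule has the following properties.
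\begin{enumerate}
\item[(a)] If all members of $S$ approve a job $J$ that is not completed by time $t$, then $\varphi(u_S(t))\ge t|S|/(np_J)$.
\item[(b)] If all members of $S$ approve $\lambda$ common jobs of length at most $p$, then $u_S$ reaches $\lambda$ by time $\varphi(\lambda)\,np/|S|$. Thus the tardiness of the group is at most $(\varphi(\lambda)-\lambda)\,np/|S|$.
\item[(c)] In an approval election, if $S$ is $\ell$-cohesive for size $k$, then $u_S(k)\ge\ell$ or $\varphi(u_S(k))\ge\ell$.
\item[(d)] If a set of jobs $T$ has total length at most $t|S|/n$, then some $a\in S$ has $v_a(T)\le u_a(t)+\varphi(u_a(t))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inequality between the harmonic and the arithmetic mean, followed by the concavity of $\varphi$, gives
\[
\frac{np_J}{t}\ge\sum_{a\in S}\frac1{\varphi(u_a(t))}\ge\frac{|S|^2}{\sum_{a\in S}\varphi(u_a(t))}\ge\frac{|S|}{\varphi(u_S(t))}.
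\]
This is (a). For (b), take $t=\varphi(\lambda)np/|S|$. If all $\lambda$ jobs are completed by then, we are done. Otherwise (a) gives $\varphi(u_S(t))\ge\varphi(\lambda)$, so $u_S(t)\ge\lambda$. The same case distinction with $t=k$ proves (c).

For (d), let $T'$ be the set of jobs in $T$ that are not completed by time $t$. Summing \eqref{eq:punctual} over $T'$ yields $\sum_{a\in S}v_a(T')/\varphi(u_a(t))\le|S|$. So some $a\in S$ has $v_a(T')\le\varphi(u_a(t))$, and clearly $v_a(T\setminus T')\le u_a(t)$.
\end{proof}

When $\varphi(u)=u+o(u)$, part (d) places every initial segment of the schedule in a $(2+o(1))$-approximation of the core. The factor $2$ is the one that PAV attains for a single committee size~\cite{PS20}.

\subsection{Scheduling by Offers}

Our rules simulate the following process. A clock runs from $0$ to $P$, and each agent earns one unit of money per unit of time. At each moment agent $a$ holds an \emph{offer} $b_a\ge0$. A job $J$ is \emph{affordable} if
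\[
\frac1{p_J}\sum_{a\in N}v_a(J)\,b_a\ge n .
\]
As soon as an unbought job is affordable, the clock stops. We buy the unbought job for which the left-hand side is largest, breaking ties by a fixed order. Each agent $a$ pays $v_a(J)b_a$ and updates her offer. This is repeated until no unbought job is affordable, and then the clock resumes. The schedule lists the bought jobs in the order of purchase, followed by the remaining jobs in any order.

A \emph{strategy} tells an agent which offer to hold. In our strategies the offer is, between purchases, a right-continuous piecewise linear function of time, so the moment of the next purchase is well defined. Let $b_a(t)$ be the offer after all purchases at time $t$. Let $\hat u_a(t)$ be the value to $a$ of the jobs bought up to and including time $t$, and put
\[
V_a(t)=\int_0^t b_a(\tau)\,d\tau .
\]

\begin{definition}
A strategy is \emph{solvent} if, in every run, the agent has paid at most $t$ by each time $t$. It is \emph{$\varphi$-persistent} if, in every run, $V_a(t)\ge t^2/\varphi(\hat u_a(t))$ for all $t$.
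\end{definition}

\begin{proposition}\label{prop:reduction}
If all agents follow a solvent and $\varphi$-persistent strategy, then the resulting schedule is $\varphi$-punctual.
\end{proposition}

\begin{proof}
Fix $t<P$; at later times all jobs are completed. The payments for a bought job $J$ sum to at least $np_J$, and the agents have paid at most $nt$ by time $t$. So the jobs bought by time $t$ have total length at most $t$. They form an initial segment of the schedule, and hence are completed by time $t$. In particular $u_a(t)\ge\hat u_a(t)$.

Let $J$ be a job that is not completed by time $t$. Then $J$ is not bought by time $t$, so $\sum_a v_a(J)b_a(\tau)<np_J$ for all $\tau\le t$. Integrating and using persistence, we get
\[
np_Jt\ge\sum_{a\in N}v_a(J)V_a(t)\ge\sum_{a\in N}\frac{v_a(J)\,t^2}{\varphi(u_a(t))}.
\]
Dividing by $t^2$ gives \eqref{eq:punctual}.
\end{proof}

From now on we only need to reason about a single agent. The next example shows what she has to balance.

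\begin{example}\label{ex:saw}
Suppose that an agent always offers a fraction $1/B$ of her savings, and receives an approved job every $\tau$ units of time. In the steady state she pays $\tau$ for each job. Between two purchases her offer rises from $\tau(1-1/B)$ to $\tau$, so its average is $\tau(1-1/(2B))$. Persistence with $\varphi(u)\approx u$ asks for an average close to $\tau$.

Phragm\'en's rule is the case $B=1$, where the average is only $\tau/2$. A large $B$ repairs this, but leaves about $B\tau$ units of money unspent. After $u$ purchases the two relative losses are of order $1/B$ and $B/u$, which suggests $B\approx\sqrt u$.
\end{example}

\section{Proportionality Results}

\subsection{Offering a Fraction of the Savings}

Consider an agent who has savings $s$ (earnings minus payments) and has received value $u$ from the jobs bought so far. In the \emph{thrifty strategy} she offers
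\[
b=\frac sB,\qquad\text{where } B=1+\lfloor\sqrt u\rfloor .
\]
The \emph{thrifty rule} is the rule in which all agents follow this strategy. Let $\varphi_1(u)=u+3\sqrt u+3$.

\begin{proposition}\label{prop:thrifty}
For any sequence of purchases, at arbitrary times and with arbitrary values in $[0,1]$, an agent following the thrifty strategy satisfies $s\ge0$ and $V(t)\ge t^2/\varphi_1(u)$ at every moment.
\end{proposition}

\begin{proof}
A payment is at most $s/B\le s$, so the savings stay nonnegative. Number the purchases made so far by $j=1,\dots,q$. Let $v_j$ be the value of the $j$-th job to the agent, and let $b_j$ and $B_j$ be her offer and divisor just before its purchase. Consider
\[
Q=V-\frac{s^2}{2B}.
\]
Initially $Q=0$. Between purchases, $V$ and $s^2/(2B)$ both grow at rate $s/B$, so $Q$ is constant. At the $j$-th purchase the savings drop from $B_jb_j$ to $(B_j-v_j)b_j$, the divisor does not decrease, and $V$ does not change. Thus $Q$ grows by at least
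\[
\frac{B_j^2-(B_j-v_j)^2}{2B_j}\,b_j^2=v_jb_j^2\,\frac{2B_j-v_j}{2B_j}\ge v_jb_j^2\,\frac{2B_j-1}{2B_j}.
\]
Consequently,
\[
V(t)\ge\frac{s^2}{2B}+\sum_{j=1}^q v_jb_j^2\,\frac{2B_j-1}{2B_j}.
\]
All earnings are either saved or paid, so $t=s+\sum_jv_jb_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
t^2\le V(t)\Big(2B+\sum_{j=1}^q v_j\,\frac{2B_j}{2B_j-1}\Big)=V(t)\Big(2B+u+\sum_{j=1}^q\frac{v_j}{2B_j-1}\Big).
\end{equation}

It remains to bound the last sum. Let $h(\xi)=1/(2\lfloor\sqrt\xi\rfloor+1)$ for $\xi\ge0$, and $h(\xi)=1$ for $\xi<0$. This function is nonincreasing. Its integral over $[r^2,(r+1)^2]$ equals $1$ for each integer $r\ge0$. So $u\mapsto\int_0^uh$ interpolates the square root linearly between consecutive squares, and by concavity $\int_0^uh\le\sqrt u$. Put $w_j=v_1+\dots+v_j$. Since $v_j\le1$,
\[
\sum_{j=1}^q\frac{v_j}{2B_j-1}=\sum_{j=1}^q v_jh(w_{j-1})\le\sum_{j=1}^q\int_{w_{j-1}}^{w_j}h(\xi-1)\,d\xi\le1+\sqrt u .
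\]
As $2B\le2+2\sqrt u$, the bracket in \eqref{eq:cs} is at most $\varphi_1(u)$.
\end{proof}

\begin{theorem}\label{thm:sqrt}
The thrifty rule runs in polynomial time and returns a $\varphi_1$-punctual schedule. In approval elections it is committee monotone and has proportionality degree at least $\ell-3\sqrt\ell$.
\end{theorem}

\begin{proof}
Punctuality follows from Propositions~\ref{prop:reduction} and~\ref{prop:thrifty}. By Proposition~\ref{prop:consequences}(c), the bound on the degree follows from this implication, valid for all real $u,\ell\ge0$:
\begin{equation}\label{eq:invert}
\varphi_1(u)\ge\ell\quad\Longrightarrow\quad u\ge\ell-3\sqrt\ell .
\end{equation}
To see it, suppose that $0\le u<\ell-3\sqrt\ell$. Then $\sqrt\ell>3$ and $\sqrt u<\sqrt\ell-3/2$. Hence $\varphi_1(u)<\ell-3\sqrt\ell+3\sqrt\ell-9/2+3<\ell$.

Between purchases all offers are linear in time. So the next purchase is found by solving one linear equation for each unbought job. Passing from one purchase to the next applies an affine map to the clock and the savings. Its coefficients depend only on the input and on the divisors, and are rationals of polynomial length. There are at most $m$ purchases, so all numbers keep polynomial length.
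\end{proof}

The rule also protects the smallest cohesive groups. Recall that a committee of size $k$ satisfies \emph{justified representation}~\cite{ABC17} if each $1$-cohesive group has a member who approves a job in the committee.

\begin{proposition}
In an approval election, every prefix of the ranking returned by the thrifty rule satisfies justified representation.
\end{proposition}

\begin{proof}
Let $|S|\ge n/k$, and let all members of $S$ approve $J$. Suppose that none of them approves a job bought by time $k$. Then, after all purchases at time $k$, each of them has $s=k$ and $B=1$. So $J$ is unbought and affordable, a contradiction. As in the proof of Proposition~\ref{prop:reduction}, the jobs bought by time $k$ lie in the first $k$ positions.
\end{proof}

Finally, consider the online model of~\cite{Lac20,CGP24}. Each round presents new alternatives and approvals, and one alternative must be chosen without knowing the later rounds or their number. We assume that in every round some alternative has a supporter. Treat the alternatives as jobs of unit length, and let the agents follow the thrifty strategy. In each round, run the clock until an alternative of that round is affordable, and buy it.

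\begin{proposition}
If a group $S$ approves a common alternative in each of the first $T$ rounds, then its members approve on average at least $\ell-3\sqrt\ell$ of the first $T$ decisions, where $\ell=T|S|/n$.
\end{proposition}

\begin{proof}
Let $t$ be the time of the $T$-th purchase. Each purchase collects at least $n$, so solvency gives $t\ge T$. At each time $\tau<t$, the common alternative of the round in progress is not affordable, so $\sum_{a\in S}b_a(\tau)<n$. Let $u_a$ be the number of the first $T$ decisions that $a$ approves. Integrating and applying Proposition~\ref{prop:thrifty} gives $\sum_{a\in S}1/\varphi_1(u_a)\le n/t\le n/T$. As in Proposition~\ref{prop:consequences}(a), the average $\bar u$ of the $u_a$ over $S$ satisfies $\varphi_1(\bar u)\ge\ell$. Now apply \eqref{eq:invert}.
\end{proof}

\subsection{Offers Driven by Due Dates}

The square root in Example~\ref{ex:saw} arises because the offer reacts equally strongly in all situations. We now let it react weakly while the agent is served at the pace she expects, and strongly when she is not. She keeps a \emph{pace} $\pi$, and regards one unit of value as due every $\pi$ units of time. Her offer depends on how early the schedule is relative to these due dates.

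\begin{theorem}\label{thm:cube}
There are an absolute constant $C$ and a polynomial-time rule that returns a $\varphi_2$-punctual schedule, where $\varphi_2(u)=u+C(u^{1/3}+1)$. In approval elections this rule is committee monotone and has proportionality degree at least $\ell-C(\ell^{1/3}+1)$.
\end{theorem}

\begin{proof}
We construct a solvent and $\varphi_2$-persistent strategy.

\medskip\noindent\textbf{A step function.}
For an integer $D\ge4$ put $\gamma=1/D^2$. Let $y_1>\dots>y_L$, with $L=4D-1$, be the sequence
\[
1,\ \frac12,\ \dots,\ \frac1D,\quad
\frac{D-1}{D^2},\ \frac{D-2}{D^2},\ \dots,\ -\frac{D-1}{D^2},\quad
-\frac1D,\ \dots,\ -\frac12,\ -1 .
\]
Consecutive terms satisfy $(1+y_j)(1-y_{j+1})\le1+2\gamma$. Indeed, within the first and the last block the product equals $(1+\frac1i)(1-\frac1{i+1})=1$ for some $i$. In all other cases $y_j=y+\gamma$ and $y_{j+1}=y$ for some $y\ge-1$, and the product is $1-y^2+\gamma(1-y)\le1+2\gamma$.

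Define $Y(e)=y_j$ for $3(j-1)\le e<3j$. Put $Y(e)=1$ for $e<0$ and $Y(e)=-1$ for $e\ge3L$. Then $Y$ is nonincreasing, and
\begin{equation}\label{eq:ladder}
\big(1+Y(e-3)\big)\big(1-Y(e)\big)\le1+2\gamma\qquad\text{for all real }e .
\end{equation}
For the analysis, let
\[
H(e)=(1-3\gamma)\big(1+Y(e-2)\big),\qquad \psi(e)=\int_e^\infty H(\xi)\,d\xi .
\]
The function $H$ is nonincreasing, lies in $[0,2]$, and vanishes for $e\ge12D-4$. Therefore
\begin{equation}\label{eq:psi}
0\le\psi(e)\le24D\quad\text{for }e\ge0,\qquad\text{and}\qquad\psi(e)=0\quad\text{for }e\ge12D .
\end{equation}

\medskip\noindent\textbf{The strategy.}
Let $\delta=1/(4(1700+2m))$. The times $(1+\delta)^r$, for $r=0,1,2,\dots$, are called \emph{ticks}. The agent stores three numbers $D$, $F$ and $\pi$. Initially $D=4$, $F=1584$ and $\pi=1/F$. The symbols $\gamma$, $Y$, $H$ and $\psi$ always refer to the current $D$. The number $F$ will be the value she has received plus a small allowance.

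Before time $1$ she offers $\pi$. Nothing is affordable then, because $\pi<1\le p_J$. At a tick $t$, let
\[
x=t/\pi\qquad\text{and}\qquad e=F-x .
\]
So $x$ is the value due by time $t$, and $e$ is the earliness. She offers
\[
b=(1+\delta)\big(1+Y(e)\big)\pi ,
\]
and updates her numbers as follows.
\begin{itemize}
\item \emph{After a purchase of value $v$,} she increases $F$ by $(1+5\gamma)v$. If now $F\ge24(2D)^3$, she doubles $D$ and then increases $F$ by $12D$, using the new $D$. She recomputes $e$ and $b$.
\item \emph{After all purchases at tick $t$,} she keeps her offer until the next tick. On reaching it she replaces $\pi$ by $(1+\delta y)\pi$, where $y$ is the last value of $Y(e)$ at tick $t$.
\end{itemize}
Offers are constant between ticks, so purchases occur only at ticks.

\medskip\noindent\textbf{The size of $F$.}
Let $u\le m$ be the value received so far. Initially and after each complete update,
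\begin{equation}\label{eq:F}
24D^3+12D\le F<192D^3 .
\end{equation}
This holds at the start. It is preserved because $F$ never decreases, and a purchase adds less than $2$ to $F$ before the doubling test.

The doublings have added at most $24D$ to $F$ in total, and $24D\le24D^3/16\le F/16$. Since $5\gamma\le5/16$, we get $F\le1584+\frac{21}{16}u+\frac F{16}$. Hence $F\le1700+2u$. It follows that
\begin{equation}\label{eq:delta}
\delta F\le1/4,\qquad\delta\le\gamma,\qquad D\le5+u^{1/3} .
\end{equation}
By \eqref{eq:F}, the purchases made while the parameter equals $D'$ have total value at most $168D'^3+2\le170D'^3$. Their terms $5\gamma v$ thus add at most $850D'$ to $F$. Summing over $D'=4,8,\dots,D$, and including the doublings, we get $F\le1584+u+1724D$. With $C=11000$ this gives
\begin{equation}\label{eq:phi}
F+1\le\varphi_2(u).
\end{equation}

\medskip\noindent\textbf{Three invariants.}
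Let $s$ denote the savings. We claim that at every tick $t$, before and after each purchase,
\[
\text{(i) } e\ge0,\qquad\text{(ii) } V(t)\ge t\pi,\qquad\text{(iii) } s\ge\pi\psi(e).
\]
On reaching $t=1$ we have $e=0$, $V(1)=\pi$, and $s=1\ge96/1584\ge\pi\psi(0)$.

First consider a purchase of value $v$. It does not decrease $e$ and does not change $V$, $t$ or $\pi$, so (i) and (ii) are preserved. Before the doubling test, $e$ grows by $(1+5\gamma)v\le2$. For $\xi\le e+2$ we have $H(\xi)\ge(1-3\gamma)(1+Y(e))$. Hence $\pi\psi(e)$ drops by at least
\[
v\,(1+5\gamma)(1-3\gamma)\big(1+Y(e)\big)\pi\ \ge\ v\,(1+\delta)\big(1+Y(e)\big)\pi=vb .
\]
Here we used $(1+5\gamma)(1-3\gamma)\ge1+\gamma$, which holds for $\gamma\le1/16$, and $\delta\le\gamma$. The payment is $vb$, so (iii) is preserved, and in particular $s\ge0$. If $D$ is then doubled, the new earliness is at least $12D$ for the new $D$. The new $\psi(e)$ is therefore zero, and (iii) still holds.

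Next consider the move from tick $t$ to $t'=(1+\delta)t$. Put $y=Y(e)$ and $\pi'=(1+\delta y)\pi$. The earliness decreases by
\[
\Delta=\frac{t'}{\pi'}-\frac t\pi=\frac{x\,\delta(1-y)}{1+\delta y}.
\]
By (i) we have $x\le F$, so \eqref{eq:delta} gives $0\le\Delta\le1$. If $e<3$, then $y=1$ and $\Delta=0$. Otherwise $e-\Delta\ge2$. This proves (i). For (ii),
\[
V(t')=V(t)+\delta t\,b\ge t\pi\big(1+\delta(1+\delta)(1+y)\big)\ge t\pi(1+\delta)(1+\delta y)=t'\pi' .
\]
For (iii), note that $\pi'\Delta=\delta t(1-y)$ and $\pi=t/x$. As $H$ is nonincreasing and $\Delta\le1$,
\[
\pi'\psi(e-\Delta)\le\pi'\psi(e)+\pi'\Delta\,H(e-1)
=\pi\psi(e)+\delta t\Big(\frac{y\,\psi(e)}{x}+(1-y)H(e-1)\Big).
\]
By \eqref{eq:ladder}, $(1-y)H(e-1)\le(1-3\gamma)(1+2\gamma)\le1-\gamma$. If $\psi(e)>0$, then \eqref{eq:psi} and \eqref{eq:F} give $x>F-12D\ge24D^3$ and $\psi(e)\le24D$. So in every case $y\psi(e)/x\le\gamma$. The bracket is therefore at most $1$. The savings grow by exactly $\delta t$ during the move, which proves (iii).

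\medskip\noindent\textbf{Conclusion.}
Solvency follows from (iii). For $\tau<1$ we have $V(\tau)=\tau/F\ge\tau^2/F$. For $\tau\ge1$, let $t$ be the last tick with $t\le\tau$, and take the state after all purchases at $t$. By (ii), (i) and \eqref{eq:delta},
\[
V(\tau)\ge t\pi=\frac{t^2}{x}\ge\frac{\tau^2}{(1+\delta)^2F}\ge\frac{\tau^2}{F+1}.
\]
By \eqref{eq:phi}, the strategy is $\varphi_2$-persistent, and Proposition~\ref{prop:reduction} gives punctuality.

Let $S$ be $\ell$-cohesive for size $k$, with $u_S(k)<\ell$. Proposition~\ref{prop:consequences}(c) yields $\ell\le\varphi_2(u_S(k))\le u_S(k)+C(\ell^{1/3}+1)$, which is the claimed degree.

The clock passes $O(m\log(2P))$ ticks. Each of them multiplies $t$ and $\pi$ by rationals with $O(\log(2m))$ bits, and $F$ changes at most $m$ times. So the process can be simulated exactly in polynomial time.
\end{proof}

\section{Discussion and Conclusions}

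We have shown that one ranking can be almost optimally proportional for all committee sizes at once. In the language of scheduling, a cohesive group receives its $\lambda$-th job, in the sense of average utility, with a tardiness that is an $O(\lambda^{-2/3})$ fraction of its due date. The guarantee is stronger than the proportionality degree requires, since by Proposition~\ref{prop:consequences}(a) the group only needs to agree on one unfinished job.

The improvement concerns groups with large entitlements. The bound $\ell-3\sqrt\ell$ exceeds $(\ell-1)/2$ for all $\ell\ge34$. It gives $70$ instead of $49.5$ for $\ell=100$, and $9700$ instead of $4999.5$ for $\ell=10^4$. For smaller $\ell$ the known bound for Phragm\'en's rule is better than the one proved here. That rule also satisfies proportional justified representation~\cite{BFJL24}, which we do not claim for ours. The constant in Theorem~\ref{thm:cube} is large, so the second rule is of asymptotic interest only.

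The best degree of a committee monotone rule now lies between $\ell-O(\ell^{1/3})$ and the value $\ell-1$ that is optimal without monotonicity. It is natural to ask whether the loss can be bounded by a constant. Our agents choose their offers from their own histories alone, and a rule that inspects the whole instance might do better. The compatibility of committee monotonicity with exact EJR also remains open. Our results show that any counterexample can violate EJR only by a lower-order term.

\end{document}
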